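\documentclass{amsart}

\usepackage{amssymb}

\title[A short count of homomorphisms]{A short count of the homomorphisms from the Hawaiian earring group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HEG}{\operatorname{HEG}}
\newcommand{\HAG}{\operatorname{HAG}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\begin{abstract}
Corson proved that a group $G$ of cardinality less than $2^{\aleph_0}$ receives exactly $|G|$ homomorphisms from the Hawaiian earring group if it is noncommutatively slender, and exactly $2^{2^{\aleph_0}}$ otherwise. We give a short proof. The homomorphisms are obtained from a single letter-by-letter substitution, and the only result quoted is the normal form for infinite words.
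\end{abstract}

\maketitle

\section{Introduction}

The Hawaiian earring group $\HEG$, the fundamental group of a shrinking wedge of circles, is a noncommutative counterpart of $\prod_\omega\mathbb{Z}$. Its elements are represented by possibly infinite words in letters $a_0^{\pm1},a_1^{\pm1},\ldots$, each letter occurring finitely often. Erasing the letters of subscript at least $n$ gives a retraction $p_n$ onto a free group of rank $n$. The words that use only subscripts at least $n$ give a subgroup $\HEG^n$.

Following Eda \cite{E}, a group $G$ is \emph{noncommutatively slender}, or \emph{n-slender}, if each homomorphism $\phi:\HEG\to G$ equals $\phi\circ p_n$ for some $n$. Examples include free groups \cite{Hi} and torsion-free residually finite groups of cardinality less than $2^{\aleph_0}$ \cite{CCK}. Corson showed that, below the continuum, this property determines the number of homomorphisms. The purpose of this note is to give a simpler proof of his theorem.

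\begin{bigtheorem}[Corson \cite{Co1}]\label{count}
Let $G$ be a group of cardinality less than $2^{\aleph_0}$. Then
\[
|\Hom(\HEG,G)|=
\begin{cases}
|G| & \text{if $G$ is n-slender,}\\
2^{2^{\aleph_0}} & \text{otherwise.}
\end{cases}
\]
\end{bigtheorem}

The substance of the theorem is the lower bound in the second case. For finite $G$ this goes back to Conner and Spencer \cite{CS}, and compact targets are treated by the extension theorem of Tlas \cite{T}. The general proof in \cite{Co1} first produces a nontrivial homomorphism to $G$ from the harmonic archipelago group $\HAG$, which is $\HEG$ modulo the normal closure of the letters. It then builds many endomorphisms of $\HAG$. This is done by enlarging the alphabet, choosing an almost disjoint family of subsets of $\omega$, decomposing each reduced word into maximal intervals, and checking multiplicativity in eight cases. The same construction is applied there to automorphisms of $\HAG$, which we do not discuss. The later isomorphism theorems of \cite{Co2,Co3} give another view of the flexibility of $\HAG$, through much longer transfinite arguments.

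We construct the homomorphisms to $G$ directly. For $\phi:\HEG\to G$ and an infinite set $S=\{s_0<s_1<\cdots\}\subseteq\omega$, write
\[
P_\phi=\bigcap_{n\in\omega}\phi(\HEG^n),\qquad U_S\equiv a_{s_0}a_{s_1}a_{s_2}\cdots .
\]
Let $[\omega]^\omega$ denote the set of infinite subsets of $\omega$.

\begin{bigtheorem}\label{extend}
Let $\phi:\HEG\to G$ be a homomorphism to an arbitrary group. Let $f:[\omega]^\omega\to P_\phi$ be a function such that $f(S)=f(T)$ whenever $S$ and $T$ differ by a finite set. Then there is a homomorphism $\psi:\HEG\to G$ with $\psi(U_S)=f(S)$ for all $S\in[\omega]^\omega$.
\end{bigtheorem}

Two ideas in the proof are borrowed. The first is to define a homomorphism by locating the tails of prescribed infinite words inside a reduced word. This is the method of \cite{Co1}, and over uncountable alphabets it was used earlier in \cite{SS,ES}. The second is to write an element of $P_\phi$ as the image of a telescoping product of elements of $\ker(\phi)$. This is due to Conner and is recorded in \cite[Lemma 2.6]{Co1}. The simplification comes from doing both in one step, one letter at a time. Each letter is replaced by a block lying in $\ker(\phi)$, and cutting a word in two affects only finitely many blocks. Multiplicativity then follows at once, with no need for $\HAG$, the larger alphabet, the almost disjoint family or the decomposition.

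Section \ref{prelim} recalls infinite words and shows that $P_\phi$ is nontrivial in the situation of interest. Theorems \ref{count} and \ref{extend} are proved in Section \ref{proofs}.

\section{Preparatory Results}\label{prelim}

We use the standard description of $\HEG$ by words \cite{E,CC1}. A \emph{word} is a function $W$ from a totally ordered set $\overline W$ of \emph{positions} to $\{a_n^{\pm1}\}_{n\in\omega}$ which takes each value finitely often. We write $W\equiv W'$, and identify the two words, if they differ by an order isomorphism of positions. The inverse $W^{-1}$ is formed by reversing the order and inverting the letters. If $I$ is totally ordered and each letter occurs in only finitely many of the words $W_i$, $i\in I$, then the concatenation $\prod_{i\in I}W_i$ is again a word.

Erasing from $W$ all letters of subscript at least $n$ leaves a finite word, and so an element $p_n(W)$ of the free group $\HEG_n$ on $a_0,\ldots,a_{n-1}$. Two words are equivalent if they have the same image under every $p_n$. The equivalence classes $[W]$ form the group $\HEG$ under concatenation. Thus $\HEG$ embeds in $\prod_n\HEG_n$, and $|\HEG|\le 2^{\aleph_0}$. We regard $p_n$ as a retraction of $\HEG$ onto $\HEG_n$. Let $\W^n$ be the set of words all of whose letters have subscript at least $n$, so that $\HEG^n=\{[W]\mid W\in\W^n\}$. For a homomorphism $\phi:\HEG\to G$ we abbreviate $\phi([W])$ to $\phi(W)$.

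Since $\phi(XDY)=\phi(X)\phi(D)\phi(Y)$ for any words $X,D,Y$, we have the following.

\begin{obs}\label{omit}
The value $\phi(\prod_{i\in I}W_i)$ does not change if we omit finitely many factors $W_i$, each satisfying $\phi(W_i)=1$.
\end{obs}

Every word is a finite concatenation of letters of subscript less than $n$ and words in $\W^n$. Hence if $\phi(\HEG^n)$ is trivial, then $\phi=\phi\circ p_n$.

A word is \emph{reduced} if its restriction to a nonempty interval never represents the identity. The following normal form theorem \cite[Theorem 1.4, Corollary 1.7]{E} is the one result that we quote.

\begin{lemma}[Eda]\label{normal}
Each element of $\HEG$ is represented by exactly one reduced word. If $W_0$ and $W_1$ are reduced, then there are words $X,Y,Z$ such that $W_0\equiv XY$, $W_1\equiv Y^{-1}Z$, and $XZ$ is reduced.
\end{lemma}

The next lemma is a weak form of a theorem of Cannon and Conner \cite[Theorem 4.4]{CC2}, and we include its standard proof. The subgroup $P_\phi$ is also studied in \cite{EF}.

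\begin{lemma}\label{persist}
Let $|G|<2^{\aleph_0}$ and let $\phi:\HEG\to G$ be a homomorphism such that every $\phi(\HEG^n)$ is nontrivial. Then $P_\phi$ is nontrivial.
\end{lemma}

\begin{proof}
Suppose that $P_\phi$ is trivial. Then each nonidentity element of $G$ lies outside $\phi(\HEG^n)$ for all large $n$. So we can recursively choose $n_0<n_1<\cdots$ and words $W_k\in\W^{n_k}$ with $\phi(W_k)\notin\phi(\HEG^{n_{k+1}})$. For $S\subseteq\omega$ put $g_S=\phi(\prod_{j\in S}W_j)$.

Let $S\ne T$, and let $k$ be the least number belonging to just one of them, say to $S$. If $g_S=g_T$, then cancelling the common factors of index less than $k$ gives
\[
\phi(W_k)=\phi\Big(\prod_{j\in T,\ j>k}W_j\Big)\,\phi\Big(\prod_{j\in S,\ j>k}W_j\Big)^{-1}\in\phi(\HEG^{n_{k+1}}),
\]
contrary to the choice of $W_k$. Thus $S\mapsto g_S$ is injective, which contradicts $|G|<2^{\aleph_0}$.
\end{proof}

\section{Theorems \ref{count} and \ref{extend}}\label{proofs}

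We first deduce Theorem \ref{count} from Theorem \ref{extend}. The n-slender case is the same easy count as in \cite{Co1}.

\begin{proof}[Proof of Theorem \ref{count}]
Let $G$ be n-slender. The homomorphisms satisfying $\phi=\phi\circ p_n$ correspond to the $n$-tuples of elements of $G$. Taking the union over $n$ gives $|\Hom(\HEG,G)|=|G|$ when $G$ is trivial or infinite. No other case occurs, because a nontrivial finite group contains $\mathbb{Z}/q$ for some prime $q$, and $\mathbb{Z}/q$ is not n-slender. Indeed, exponent sums define a homomorphism $\HEG\to\prod_\omega\mathbb{Z}/q$. Composing it with a linear functional that is $1$ on every unit vector gives a homomorphism to $\mathbb{Z}/q$ which kills no letter.

Now suppose that $G$ is not n-slender. Choose $\phi:\HEG\to G$ with $\phi\neq\phi\circ p_n$ for all $n$. Then every $\phi(\HEG^n)$ is nontrivial, so $|P_\phi|\ge2$ by Lemma \ref{persist}. The classes of $[\omega]^\omega$ modulo finite differences are countable, so there are $2^{\aleph_0}$ of them. Hence at least $2^{2^{\aleph_0}}$ functions $f$ satisfy the hypothesis of Theorem \ref{extend}, and distinct functions yield distinct homomorphisms. On the other hand, there are at most $(2^{\aleph_0})^{2^{\aleph_0}}=2^{2^{\aleph_0}}$ functions from $\HEG$ to $G$.
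\end{proof}

It remains to prove Theorem \ref{extend}, so fix $\phi$ and $f$ as in its statement. For each $g\in P_\phi$ and $n\in\omega$ choose a word $V_{g,n}\in\W^n$ with $\phi(V_{g,n})=g$. For $S=\{s_0<s_1<\cdots\}$ put
\[
D_S\equiv V_{f(S),s_0}\,V_{f(S),s_1}^{-1}.
\]
Then $D_S\in\W^{s_0}$ and $\phi(D_S)=1$.

Let $i$ be a position of a word $W$. A \emph{ray at $i$} is an interval of $\overline W$ which either begins at $i$ and spells some $U_S$, or ends at $i$ and spells some $U_S^{-1}$. There is at most one ray at $i$. Indeed, the exponent of $W(i)$ decides the direction, and the ray must then consist of $i$ and its iterated immediate successors, or of $i$ and its iterated immediate predecessors. Define
\[
W^*\equiv\prod_{i\in\overline W}B_i,\qquad\text{where}\quad
B_i\equiv
\begin{cases}
D_S & \text{if the ray at $i$ spells $U_S$,}\\
D_S^{-1} & \text{if the ray at $i$ spells $U_S^{-1}$,}\\
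\text{the empty word} & \text{if there is no ray at $i$.}
\end{cases}
\]
If $W(i)=a_n^{\pm1}$ then $B_i\in\W^n$. So each letter occurs in only finitely many of the blocks $B_i$, and $W^*$ is a word. Every block satisfies $\phi(B_i)=1$, and the symmetry of the definition gives $(W^{-1})^*\equiv(W^*)^{-1}$.

\begin{lemma}\label{cut}
For all words $X$ and $Y$ we have $\phi((XY)^*)=\phi(X^*)\phi(Y^*)$.
\end{lemma}

\begin{proof}
The rays of $X$ and of $Y$ are exactly the rays of $XY$ which do not meet both $\overline X$ and $\overline Y$. Thus $X^*Y^*$ is obtained from $(XY)^*$ by omitting the blocks $B_i$ for which the ray at $i$ meets both. By Observation \ref{omit} it suffices to show that there are finitely many such $i$.

If such a ray spells $U_S$, then $i\in\overline X$, and $Y$ has a first position, which lies on the ray. So the subscript at $i$ is smaller than that of the first letter of $Y$. Symmetrically, if the ray spells $U_S^{-1}$, then $X$ has a last letter and the subscript at $i$ is smaller than that of this letter. These bounds do not depend on $i$, and a word has only finitely many positions with subscript below a given bound.
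\end{proof}

\begin{proof}[Proof of Theorem \ref{extend}]
Using Lemma \ref{normal}, define $\psi:\HEG\to G$ by
\[
\psi([W])=\phi(W^*)\qquad\text{for $W$ reduced.}
\]
Given reduced words $W_0$ and $W_1$, write $W_0\equiv XY$ and $W_1\equiv Y^{-1}Z$ with $XZ$ reduced. Then $[W_0][W_1]=[XZ]$, and Lemma \ref{cut} gives
\[
\psi([W_0])\,\psi([W_1])=\phi(X^*)\phi(Y^*)\phi(Y^*)^{-1}\phi(Z^*)=\phi((XZ)^*)=\psi([W_0][W_1]).
\]
So $\psi$ is a homomorphism.

Let $S=\{s_0<s_1<\cdots\}$ and $g=f(S)$. The word $U_S$ is reduced, since no inverse letter occurs in it. The ray at its letter $a_{s_k}$ spells $U_{\{s_k,s_{k+1},\ldots\}}$, and $f(\{s_k,s_{k+1},\ldots\})=g$. Therefore
\[
U_S^*\equiv(V_{g,s_0}V_{g,s_1}^{-1})(V_{g,s_1}V_{g,s_2}^{-1})(V_{g,s_2}V_{g,s_3}^{-1})\cdots .
\]
For each $n$, the map $p_n$ kills $V_{g,s_k}$ for all $k\ge n$, so the product telescopes to give $p_n(U_S^*)=p_n(V_{g,s_0})$. Hence $[U_S^*]=[V_{g,s_0}]$, and $\psi(U_S)=\phi(V_{g,s_0})=f(S)$.
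\end{proof}

This completes the proof of Theorem \ref{count}. We close with a by-product. Conner's argument in \cite[Lemma 2.6]{Co1} places each countable subset of $P_\phi$ inside a homomorphic image of $\HAG$. The substitution above yields the whole subgroup.

\begin{corollary}
For every homomorphism $\phi:\HEG\to G$, the group $P_\phi$ is a quotient of $\HAG$.
\end{corollary}

\begin{proof}
As $|P_\phi|\le2^{\aleph_0}$, we may take $f$ to be surjective, and then the image of $\psi$ contains $P_\phi$. For any $W$ and $n$, all but finitely many blocks of $W^*$ lie in $\W^n$, so $\phi(W^*)\in\phi(\HEG^n)$ by Observation \ref{omit}. Thus the image of $\psi$ is exactly $P_\phi$. A one-letter word has no rays, so $\psi$ kills every letter and factors through $\HAG$.
\end{proof}

\begin{thebibliography}{CCK}

\bibitem[CC1]{CC1} J. Cannon, G. Conner, \emph{The combinatorial structure of the Hawaiian earring group}, Topology Appl. 106 (2000), 225--271.

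\bibitem[CC2]{CC2} J. Cannon, G. Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006), 2648--2672.

\bibitem[CCK]{CCK} G. Conner, S. Corson, C. Kent, \emph{Homomorphisms from topological groups to inverse limits}, arXiv:2607.01411.

\bibitem[CS]{CS} G. Conner, K. Spencer, \emph{Anomalous behavior of the Hawaiian earring group}, J. Group Theory 8 (2005), 223--227.

\bibitem[Co1]{Co1} S. Corson, \emph{The number of homomorphisms from the Hawaiian earring group}, J. Algebra 523 (2019), 34--52. Numbering and descriptions refer to the preprint arXiv:1801.09505.

\bibitem[Co2]{Co2} S. Corson, \emph{The Griffiths double cone group is isomorphic to the triple}, arXiv:2012.06794.

\bibitem[Co3]{Co3} S. Corson, \emph{The double cone group is isomorphic to the archipelago group}, arXiv:2509.11744.

\bibitem[E]{E} K. Eda, \emph{Free $\sigma$-products and noncommutatively slender groups}, J. Algebra 148 (1992), 243--263.

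\bibitem[EF]{EF} K. Eda, H. Fischer, \emph{Cotorsion-free groups from a topological viewpoint}, arXiv:1409.0567.

\bibitem[ES]{ES} K. Eda, S. Shelah, \emph{The non-commutative Specker phenomenon in the uncountable case}, arXiv:math/0011231.

\bibitem[Hi]{Hi} G. Higman, \emph{Unrestricted free products and varieties of topological groups}, J. London Math. Soc. 27 (1952), 73--81.

\bibitem[SS]{SS} S. Shelah, L. Str\"ungmann, \emph{The failure of the uncountable non-commutative Specker phenomenon}, arXiv:math/0009045.

\bibitem[T]{T} T. Tlas, \emph{Big free groups are almost free}, Int. J. Algebra Comput. 25 (2015); arXiv:1312.4750.

\end{thebibliography}

\end{document}
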